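\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathbb L}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skw}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
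\newcommand{\sS}{\mathsf S}
\newcommand{\sq}{\mathsf q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\klin}{k_{\rm lin}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\proofref}[1]{\noindent{\it(Proof: Section~\ref{#1}.)}\medskip}

\title{Exact dimension reduction and a bending--torsion theory for rods with finite micro-heterogeneous prestrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider composite rods in 3D nonlinear elasticity whose prestrain is small but does not vanish with the thickness $h$. For piecewise regular composites we show that the 3D problem reduces exactly to a chain of rigid frames. At small strains the energy of the chain is smooth, uniformly convex and exponentially local. The smallness thresholds do not depend on the length of the rod, and competing deformations are arbitrary. In particular, the ground state is unique up to rigid motions. Without any periodicity assumption, the energy in excess of the ground state $\Gamma$-converges along subsequences to a bending--torsion theory. We then determine the shapes. A periodic rod forms a helix up to exponentially small end effects and obeys the helical Cauchy--Born rule. The known linear formula for its spontaneous curvature holds for prestrain of size $o(\sqrt h)$ and can fail at size $\sqrt h$. A stationary prestrain of fixed size never produces macroscopic spontaneous curvature. Independent random prestrain produces a worm-like chain at size $\sqrt h$, and generically collapses the rod at fixed size.
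\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.} Swelling, growth and thermal mismatch make slender bodies bend and twist, and one would like to predict the resulting shape from the microstructure. For periodic composite rods, Bauer, Neukamm \& Sch\"affner \cite{BNS} solved this problem when the prestrain is of the order of the aspect ratio $h$. They obtained a Kirchhoff rod whose spontaneous curvature is a weighted average of the prestrain.

A mismatch between two materials, however, does not decrease when the rod is made thinner or longer. If it is fixed, the stored energy per volume is in general of order one, while macroscopic bending costs only $h^2$. An energy bound then gives no useful compactness, and the material law cannot be linearized at a stress-free state. One has to find the minimizer of a nonconvex 3D problem, and to prove that it is stable uniformly in the length. This is the purpose of the present paper.

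\paragraph{Overview of results.} We study the energy
\begin{equation}\label{eq:E}
 \E(u)=\int_{\Omega_N}W\big(x,\nabla u(x)(\Id+B(x))\big)\,dx
\end{equation}
on a rod $\Omega_N$ of unit thickness and length about $N=1/h$. The prestrain $B$ is bounded by a small constant that is \emph{independent of $N$}.

Theorem~\ref{T:exact} is a dimension reduction that involves no limit. We attach a rigid frame to each unit segment and minimize $\E$ for given frames. If neighbouring frames differ by a small amount, the minimizer is unique, and the reduced energy is a smooth, uniformly convex function of the relative motions of the frames. Its tangent planes bound $\E$ from below on all of $H^1$. Consequently $\E$ has exactly one minimizer up to rigid motions, and the influence of distant material on this minimizer decays exponentially.

Theorem~\ref{T:gamma} identifies the $\Gamma$-limit of the excess energy in the bending regime:
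\[
 \frac12\int_0^1\sC(s)^{-1}\omega\cdot\omega\,ds,\qquad Z^tZ'=\omega\times{},\qquad y'=Z\bar y'.
\]
Here $y$ is the deformed centreline, $\bar y$ is the macroscopic shape of the ground state, and $Z$ is the rotation relative to the ground state. The compliance $\sC$ depends on the residual stress. The curve $\bar y$ need not have unit speed, because the rod may coil on a small scale. Theorem~\ref{T:rough} gives such a limit for merely measurable composites, for prestrain of size $o(h^{2/p})$, where $p>2$ is the Meyers exponent.

In Section~\ref{S:hom} we evaluate the limit for stationary, periodic and random composites. The periodic case is classified for all admissible amplitudes, and the model of \cite{BNS} appears as one of the regimes. We also derive an extensible, shearable rod model with a nonlinear constitutive law given by a single-cell formula.

\paragraph{Survey of the literature.} The bending--torsion theory was obtained as a $\Gamma$-limit by Mora \& M\"uller \cite{MM}, using the rigidity estimate of Friesecke, James \& M\"uller \cite{FJM}. Stress-free composites are treated by Neukamm \cite{N12} in the periodic case and by Marohni\'c \& Vel\v ci\'c \cite{MV} in general. Prestrain of order $h$ is the subject of \cite{KOB,CRS,BNS}; see \cite{DLNW} for random perturbations and \cite{BNPS,BBNPR} for plates. In non-Euclidean rod theories such as \cite{KS} the metric varies on the macroscopic scale, so it is constant up to $O(h)$ on each segment of length $h$. M\"uller \& Palombaro \cite{MP} allow a fixed mismatch at a single interface and study the leading order of the energy. Linearization at a residually stressed state of a fixed body is justified in \cite{PT}. We know of no earlier derivation of a bending--torsion theory with distributed residual stress of fixed size.

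For prismatic rods without prestrain, helical equilibria at finite strain go back to Ericksen \cite{Eri}. Mielke \cite{Mie} reduced the equilibria with uniformly small strain to a rod equation on a centre manifold. Theorem~\ref{T:exact} is a variational counterpart for heterogeneous, prestrained rods, in which smallness of the strain is a conclusion. The splitting of a deformation into a frame and a warping is classical, see \cite{BG}. Minimization for given frames is used formally by Audoly \& Lestringant \cite{AL}, and the helical Cauchy--Born rule is a modelling assumption in \cite{KKG}; see \cite{VK} for related homogenization of rod networks.

The plan of constructing an equilibrium by the implicit function theorem and then proving that it is a global minimizer is due to Zhang \cite{Zh}. Neukamm \& Sch\"affner \cite{NS1,NS2} used it to prove the single-cell formula for bulk composites. Their convexity comes from a null Lagrangian and needs Dirichlet or periodic boundary conditions. Ours comes from a change of coordinates (Proposition~\ref{P:convex}). The decay estimate is a version of Toupin's argument \cite{Tou}. Within one-dimensional models, the averaging of compliances over a rapid rotation is known \cite{KM}, and so is the idea that frozen disorder produces a worm-like chain \cite{TTH}.

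\paragraph{Structure of the paper.} Section~\ref{S:main} describes the model and states the general theorems. Section~\ref{S:hom} treats special classes of microstructure. The proofs follow in Section~\ref{S:proofs}.

\subsection{Notation}
\begin{itemize}
\item We write $x=(x_1,\bar x)$ and identify $\bar x$ with $(0,x_2,x_3)$.
\item For $k\in\R^3$, $[k]$ is the matrix of $k\times{}$, and $J(k):=\int_0^1e^{r[k]}\,dr$. For $|k|\le4$ the matrix $J(k)$ has a bounded inverse, and $|k|\le C|e^{[k]}-\Id|$.
\item For sequences, $|\cdot|$ is the $\ell^2$-norm and $|\cdot|_\infty$ the supremum norm. Matrices carry the Frobenius norm.
\item Constants $c,C>0$ depend on the fixed objects of Sections~\ref{S:model} and~\ref{S:exact}, but never on $N$.
\end{itemize}

\section{General framework and statement of main results}\label{S:main}

\subsection{The three-dimensional model.}\label{S:model}
Lengths are measured in units of the thickness. The cross-section $S\subset\R^2$ is a bounded Lipschitz domain with centroid $0$. For an integer $N\ge2$ let $\Omega_N$ be a bounded Lipschitz domain with
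\[
 \Omega_N\cap\{-1<x_1<N+1\}=(-1,N+1)\times S.
\]
The two end pieces may be flat or rounded, and are independent of $N$ up to translation. We also set $\Omega_\infty:=\R\times S$. The \emph{nodes} are $i=0,\dots,N$, and the \emph{blocks} are
\[
 U_i:=(i-\tfrac14,i+\tfrac54)\times S,\qquad i=0,\dots,N-1,
\]
where the remaining parts of $\Omega_N$ are added to $U_0$ and $U_{N-1}$. For $N=\infty$ the indices run through $\Z$.

\begin{assumption}[Material law]\label{A:W}
Fix $\alpha,\rho>0$ and constants $\beta_0,\beta_1,\dots$ The function $W:\Omega_N\times\R^{3\times3}\to[0,\infty]$ is Borel, and for a.e.~$x$:
\begin{itemize}
\item[(W1)] $W(x,RF)=W(x,F)$ for $R\in\SO$;
\item[(W2)] $W(x,\Id)=0$ and $W(x,F)\ge\alpha\dist^2(F,\SO)$;
\item[(W3)] $W(x,\cdot)$ is smooth on $\{|F-\Id|\le\rho\}$, and there $|D^mW|\le\beta_m$ for all $m$.
\end{itemize}
\end{assumption}
No upper bound is imposed at large strains. A \emph{rod} is a triple $(\Omega_N,W,B)$ with such a $W$ and with $B\in L^\infty(\Omega_N;\R^{3\times3})$. The tensor $\LL(x):=D^2W(x,\Id)$ vanishes on skew matrices and satisfies $\LL G:G\ge2\alpha|\sym G|^2$.

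\begin{definition}[Regular rod]
Fix $\nu\in(0,\frac14)$ and $r_0>0$. Let $\Gamma\subset\Omega_N$ be a closed, possibly empty set of interfaces. Suppose that $\Gamma\cup\partial\Omega_N$ is a $C^2$-surface without boundary that has a tubular neighbourhood of radius $r_0$. Set
\[
 \|f\|_\nu:=\|f\|_{L^\infty}+\sup\Big\{\frac{|f(x)-f(x')|}{|x-x'|^\nu}\,:\,\text{the segment }[x,x']\text{ lies in }\Omega_N\setminus\Gamma\Big\}.
\]
The rod is \emph{regular} if, for such a $\Gamma$, we have $\|B\|_\nu<\infty$ and $\|D^mW(\cdot,F)\|_\nu\le\beta_m$ for all $m$ and $|F-\Id|\le\rho$.
\end{definition}
Examples are graded materials and matrices with embedded particles or fibres. The contrast of the moduli need not be small.

\subsection{Exact reduction to a chain of frames.}\label{S:exact}
Fix an even function $0\le\zeta\in C_c^\infty(-\frac14,\frac14)$ with integral one, and put $\langle f\rangle_i:=|S|^{-1}\int\zeta(x_1-i)f\,dx$.

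\begin{definition}[Frames, rod strain, reduced energy]
The \emph{frame} of $u\in H^1(\Omega_N;\R^3)$ at node $i$ consists of $y_i:=\langle u\rangle_i$ and a rotation $R_i$ closest to $\langle\nabla u\rangle_i$. The \emph{rod strain} $\sigma(u)$ is the sequence of the pairs $\sigma_i=(k_i,a_i)\in\R^3\times\R^3$ with $|k_i|\le\pi$ and
\begin{equation}\label{eq:frames}
 R_{i+1}=R_ie^{[k_i]},\qquad y_{i+1}=y_i+R_i\big(e^{[k_i]}e_1+J(k_i)a_i\big).
\end{equation}
If there are several choices, any of them may be taken. The \emph{reduced energy} is
\[
 \Phi(\sigma):=\inf\{\E(u)\,:\,\sigma(u)=\sigma\}.
\]
\end{definition}
Thus $k_i$ measures bending and torsion, while $a_i$ measures stretch and shear.

\begin{theorem}[Exact reduction]\label{T:exact}
There are $\delta_0,\delta_1,C>0$, independent of $N$, such that every regular rod with $N<\infty$ and $\|B\|_\nu\le\delta_0$ has the following properties.
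\begin{enumerate}[(a)]
\item (Reduced energy). For $|\sigma|_\infty\le\delta_1$ the infimum $\Phi(\sigma)$ is attained. The minimizer $u_\sigma$ is unique up to rigid motions, and $\dist(\nabla u_\sigma,\SO)\le C(|\sigma|_\infty+\|B\|_\nu)$ a.e. On this set of strains $\Phi$ is smooth, and
\[
 \tfrac1C\le D^2\Phi\le C,\qquad|\partial_{\sigma_i}\partial_{\sigma_j}\Phi|\le Ce^{-|i-j|/C}.
\]
\item (Global stability). For $|\sigma|_\infty\le\delta_1$ and every $u\in H^1(\Omega_N;\R^3)$,
\begin{equation}\label{eq:global}
\begin{split}
 \E(u)\ge{}&\Phi(\sigma)+D\Phi(\sigma)\cdot(\sigma(u)-\sigma)\\
 &+\frac1C\Big(|\sigma(u)-\sigma|^2+\int_{\Omega_N}\dist^2(\nabla u,\SO\nabla u_\sigma)\,dx\Big).
\end{split}
\end{equation}
\item (Ground state). Up to rigid motions, $\E$ has exactly one minimizer $\bar u=u_{\bar\sigma}$ in $H^1$, and $|\bar\sigma|_\infty\le C\|B\|_\nu$. The matrix $\sH:=(D^2\Phi(\bar\sigma))^{-1}$ satisfies
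\begin{equation}\label{eq:H}
 \sH=\sH^t,\qquad\tfrac1C\le\sH\le C,\qquad|\sH_{ij}|\le Ce^{-|i-j|/C}.
\end{equation}
\item (Locality). Suppose that $i\pm n$ are nodes of two such rods, and that their data $W,B$ agree on $(i-n,i+n)\times S$. Then for some rigid motion $g$ and all $|j-i|<n$,
\[
 \|\bar u-g\circ\bar u'\|_{H^1(U_i)}+|\bar\sigma_i-\bar\sigma_i'|+|\sH_{ij}-\sH'_{ij}|\le Ce^{-n/C}.
\]
\end{enumerate}
\end{theorem}
\proofref{S:pexact}

The proof also constructs $\bar u$ and $\sH$ for $N=\infty$. They commute with integer shifts of the data, and (d) remains true for them. We call this $\bar u$ the ground state of the infinite rod.

\subsection{Limiting model and $\Gamma$-convergence.}
Consider a sequence of rods with $h:=1/N\to0$. The data may depend on $N$ in any way. In our units the bending regime corresponds to the functional
\[
 \I^N(u):=N\big(\E(u)-\inf\E\big).
\]
Let $\bar u^N$ be ground states, with frames $(\bar y_i,\bar R_i)$, rod strains $(\bar k_i,\bar a_i)$ and $\bar y_0=0$. Define linear maps $\sP_i:\R^6\to\R^3$ and the \emph{local compliances} by
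\begin{equation}\label{eq:C}
 \sP_i(k,a):=\bar R_iJ(\bar k_i)k,\qquad\sC_i:=\sym\sum_j\sP_i\sH_{ij}\sP_j^t.
\end{equation}
Let $\bar y^N:[0,1]\to\R^3$ be the piecewise affine function with $\bar y^N(ih)=h\bar y_i$, and let $\sC^N(s):=\sC_{\lfloor Ns\rfloor}$. Both $(\bar y^N)'$ and $\sC^N$ are uniformly bounded. Hence, along a subsequence,
\begin{equation}\label{eq:data}
 \bar y^N\to\bar y\quad\text{uniformly},\qquad\sC^N\overset*\rightharpoonup\sC\quad\text{in }L^\infty(0,1).
\end{equation}
The limit model is
\begin{gather*}
 \mathcal A:=\big\{(y,Z)\in W^{1,\infty}((0,1);\R^3)\times H^1((0,1);\SO)\,:\,y'=Z\bar y'\big\},\\
 \I(y,Z):=\frac12\int_0^1\sC^{-1}\omega\cdot\omega\,ds,\qquad[\omega]=Z^tZ'.
\end{gather*}
We write $u^N\to(y,Z)$ if
\[
 hu^N(Ns,\bar x)-y(s)\to0,\qquad\nabla u^N(Ns,\bar x)-Z(s)\nabla\bar u^N(Ns,\bar x)\to0\qquad\text{in }L^2((0,1)\times S).
\]

\begin{theorem}[$\Gamma$-convergence]\label{T:gamma}
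Consider regular rods with $\|B^N\|_\nu\le\delta_0$ that satisfy \eqref{eq:data}. Then $\frac1C\le\sC\le C$ a.e., and:
\begin{enumerate}[(a)]
\item (Compactness). If $\sup_N\I^N(u^N)<\infty$, then after adding constants a subsequence converges to some $(y,Z)\in\mathcal A$.
\item (Lower bound). If $u^N\to(y,Z)\in\mathcal A$, then $\liminf\I^N(u^N)\ge\I(y,Z)$.
\item (Recovery sequence). Each $(y,Z)\in\mathcal A$ is the limit of a sequence with $\I^N(u^N)\to\I(y,Z)$.
\end{enumerate}
\end{theorem}
\proofref{S:pgamma}

\subsection{Measurable composites.}
Without regularity the residual stress may be unbounded. What we can prove then depends on the integrability in the linear traction problem
\begin{equation}\label{eq:neumann}
 \int\LL\nabla v:\nabla\varphi=\int P:\nabla\varphi+f\cdot\varphi\qquad\text{for all }\varphi\in H^1(\Omega_N;\R^3)\text{ with bounded support}.
\end{equation}
Call $p\in(2,\infty)$ \emph{admissible} if, uniformly in $N$, its solutions satisfy
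\begin{equation}\label{eq:meyers}
 \sup_i\|v\|_{W^{1,p}(U_i)}\le C\sup_i\big(\|v\|_{H^1(U_i)}+\|P\|_{L^p(U_i)}+\|f\|_{L^p(U_i)}\big).
\end{equation}
Some $p>2$ is always admissible. This is the Meyers estimate, which follows from the inequalities of Korn and Caccioppoli and Gehring's lemma \cite{Gia}. If the boundary is $C^2$ and $\LL$ is H\"older continuous uniformly in $N$, then every $p$ is admissible by the Calder\'on--Zygmund estimate.

\begin{theorem}[Measurable composites]\label{T:rough}
Consider rods that satisfy only Assumption~\ref{A:W}. Let $p$ be admissible and $\|B^N\|_{L^\infty}=o(h^{2/p})$. Define the symmetric matrix $\sH$ by the linear problem
\[
 \sH^{-1}\eta\cdot\eta=\min\Big\{\int\LL\nabla\phi:\nabla\phi\,:\,\tfrac{d}{dr}\big|_{r=0}\sigma(\mathrm{id}+r\phi)=\eta\Big\}.
\]
Then there are deformations $\bar u^N$ with $\I^N(\bar u^N)\to0$ for which \eqref{eq:data} holds along a subsequence. Whenever \eqref{eq:data} holds for them, so do the conclusions of Theorem~\ref{T:gamma}.
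\end{theorem}
\proofref{S:pgamma}

\begin{remark}[Scope]
A sharp interface that meets the surface, as in a bimetal, is covered only by Theorem~\ref{T:rough}. For a smooth boundary and equal moduli this allows amplitudes $h^\epsilon$ for every $\epsilon>0$, but not a fixed amplitude. We make no claim for large prestrain. As in \cite{BNS}, self-contact is ignored.
\end{remark}

\section{Homogenization formulas and examples}\label{S:hom}
In this section we start from an infinite regular rod with $\|B\|_\nu\le\delta_0$, which may depend on $N$. Its ground state is normalized by $\bar y_0=0$ and $\bar R_0=\Id$. The finite rods are any regular rods with $\|B\|_\nu\le\delta_0$ whose data agree with it outside a fixed distance from the ends. We rotate their ground states so that $\bar R_{\lfloor N/2\rfloor}$ is the same as for the infinite rod. The period is taken to be one; other ratios of period and thickness are obtained by scaling $S$.

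\subsection{Stationary composites.}
Let $\tau$ be an invertible, ergodic, measure-preserving map of a probability space. Suppose that $W$ and $B$ depend measurably on the sample $\varpi$, and that replacing $\varpi$ by $\tau\varpi$ replaces $x$ by $x+e_1$.

\begin{theorem}[No spontaneous curvature at fixed prestrain]\label{T:stat}
Let the infinite rod be stationary in this sense and independent of $N$. Then almost surely \eqref{eq:data} holds for the whole sequence, with $\bar y(s)=st$ for a vector $t$ and with constant $\sC$. The pair $(t,\sC)$ is deterministic up to a rotation.
\end{theorem}
\proofref{S:phom}

So the limit is a homogeneous, naturally straight Kirchhoff rod of length $|t|$.

\subsection{Periodic composites.}
Let $W$, $B$ and $\Gamma$ be $1$-periodic in $x_1$. We call $u$ \emph{helical} if $u(\cdot+e_1)=g\circ u$ for a rigid motion $g$; its frames are then chosen so that $g$ maps each one to the next. Let $\klin(B)$ be the optimal $k$ in
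\begin{equation}\label{eq:klin}
 \min\Big\{\int_{(0,1)\times S}\LL(\nabla\phi+B):(\nabla\phi+B)\,:\,\phi(x+e_1)-\phi(x)=a+k\times x,\ \ a,k\in\R^3\Big\}.
\end{equation}
This is the averaging formula of \cite{BNS}, with $[\klin]=-K_{\rm eff}$ in the sign convention of their main theorem.

\begin{theorem}[Helices and their effective moduli]\label{T:per}
The ground state of the infinite periodic rod is helical. Its rotation vector $\bar k(B)=\bar k_i$ depends smoothly on $B$, and
\begin{equation}\label{eq:kexp}
 |\bar k(B)-\klin(B)|\le C\|B\|_\nu^2.
\end{equation}
Fix $W$, and let $B^N\to B$ be periodic prestrains that converge in $\|\cdot\|_\nu$. Let $d:=\bar y_1$ and $\sC_0$ belong to the infinite rod with prestrain $B$.
\begin{enumerate}[(a)]
\item If $N\bar k(B^N)\to k_*$, then \eqref{eq:data} holds. In terms of $R:=Ze^{s[k_*]}$ and $[k]:=R^tR'$ the limit model is
\[
 y'=Rd,\qquad\I=\frac12\int_0^1\sC_0^{-1}(k-k_*)\cdot(k-k_*)\,ds.
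\]
\item If $N|\bar k(B^N)|\to\infty$ and $\bar k(B^N)/|\bar k(B^N)|\to n$, then \eqref{eq:data} holds with
\[
 \bar y(s)=s(n\cdot d)\,n,\qquad\sC=(\sC_0n\cdot n)\,n\otimes n+\tfrac12\big(\operatorname{tr}\sC_0-\sC_0n\cdot n\big)(\Id-n\otimes n).
\]
\end{enumerate}
\end{theorem}
\proofref{S:phom}

Up to subsequences the two cases are exhaustive. For $B^N=hB_1$ we are in case (a) with $d=e_1$ and $k_*=\klin(B_1)$, which is the bending--torsion model of \cite{BNS}. A fixed prestrain with $\bar k\neq0$ falls under (b). The rod then behaves like a coil spring and is transversely isotropic, whatever its cross-section and material are. By Theorem~\ref{T:exact}(d), the minimizer of a finite rod differs from the helix only by exponentially decaying end effects.

\begin{remark}[The linear formula ends at amplitude $\sqrt h$]
By \eqref{eq:kexp}, we may replace $\bar k$ by $\klin$ in (a) if $\|B^N\|_\nu=o(\sqrt h)$. This is sharp. Let $W$ be independent of $x$, and set
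\[
 k^\pm(x_1):=\sqrt h\,(\cos2\pi x_1,\pm\sin2\pi x_1,0),\qquad\Id+B^\pm:=\big(\Id+(k^\pm\times\bar x)\otimes e_1\big)^{-1}.
\]
By translation invariance, $\klin(B)$ depends only on the $x_1$-average of $B$. Hence $\klin(B^+)=\klin(B^-)$. Now solve $Q'=Q[k^\pm]$ with $Q(0)=\Id$. The map $\int_0^{x_1}Qe_1+Q(x_1)\bar x$ has zero energy, so it is a ground state. The Magnus expansion of $Q(1)$ gives
\[
 \bar k(B^\pm)=\frac12\iint_{0<s<s'<1}k^\pm(s)\times k^\pm(s')\,ds\,ds'+O(h^{3/2})=\pm\frac h{4\pi}e_3+O(h^{3/2}).
\]
Thus the two rods bend in opposite directions.
\end{remark}

The exact reduction also describes deformations with finite strain. For $\sigma\in\R^6$ with $|\sigma|\le\delta_1$ let
\[
 \Psi(\sigma):=\inf\Big\{\int_{(0,1)\times S}W\big(x,\nabla u(\Id+B)\big)\,dx\,:\,u\text{ helical},\ \sigma_0(u)=\sigma\Big\}.
\]

\begin{theorem}[Helical Cauchy--Born rule]\label{T:cb}
Fix periodic $W$ and $B$. Then $\Psi$ is smooth and uniformly convex. Let $\sigma:(0,1)\to\R^6$ be measurable with $|\sigma|\le\delta_1$. If $\sigma_{\lfloor Ns\rfloor}(u^N)\rightharpoonup\sigma(s)$ in $L^2(0,1)$, then
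\[
 \liminf_{N\to\infty}h\,\E(u^N)\ge\int_0^1\Psi(\sigma)\,ds,
\]
and for some such sequence $h\,\E(u^N)$ converges to the right-hand side.
\end{theorem}
\proofref{S:phom}

The functions $\Phi$ and $\Psi$ depend on our convention for the frames. The ground state and the limit $\I$ do not.

\subsection{Random building blocks.}
Let $W$ and $\Gamma$ be periodic. Take finitely many prestrain fields with bounded support and finite norm $\|\cdot\|_\nu$. Let $(b_j)_{j\in\Z}$ be i.i.d.\ choices among them, each field having positive probability, and set
\[
 B:=\delta\sum_jb_j(\cdot-je_1),\qquad\kappa(b):=\klin\Big(\sum_jb(\cdot-je_1)\Big).
\]
Let $\sC_*$ denote the matrix $\sC_0$ of the infinite rod with $B=0$.

\begin{theorem}[Collapse and worm-like chain]\label{T:random}\mbox{}
\begin{enumerate}[(a)]
\item Suppose that the possible values of $\kappa(b_0)$ do not lie on a line. Then for every sufficiently small fixed $\delta>0$, the limit in Theorem~\ref{T:stat} has $t=0$, and $\sC$ is a multiple of $\Id$.
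\item Suppose that $\kappa(b_0)$ has mean zero and covariance $\Sigma$, and let $\delta=\sqrt h$. Then $(\bar y^N,\int_0^\cdot\sC^N)$ converges in law, in the uniform topology, to $(\int_0^\cdot\bar Re_1,\int_0^\cdot\bar R\sC_*\bar R^t)$. Here $\bar R$ solves the Stratonovich equation
\begin{equation}\label{eq:sde}
 d\bar R=\bar R\,[\Sigma^{1/2}\circ d\mathcal W+k_*\,ds],\qquad\bar R(0)=\Id,
\end{equation}
with a standard Brownian motion $\mathcal W$ in $\R^3$ and a deterministic $k_*\in\R^3$.
\end{enumerate}
\end{theorem}
\proofref{S:prandom}

In case (a) the diameter of the minimizer is almost surely negligible compared with its length. In case (b) the limit is a Kirchhoff rod with a random natural shape, whose spontaneous curvature is a white noise.

\section{Proofs}\label{S:proofs}
We use the following known results. Here $U$ is a bounded Lipschitz domain.
\begin{itemize}
\item[(F1)] \cite[Theorem~3.1]{FJM}. For $u\in H^1(U;\R^3)$ there is $Q\in\SO$ with $\|\nabla u-Q\|_{L^2}\le C(U)\|\dist(\nabla u,\SO)\|_{L^2}$.
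\item[(F2)] \cite[Proposition~A.1]{FJM}. For $v\in H^1(U;\R^3)$ and $r>0$ there is $\tilde v$ with $\|\nabla\tilde v\|_{L^\infty}\le C(U)r$ and $\|\nabla\tilde v-\nabla v\|_{L^2}^2\le C(U)\int_{\{|\nabla v|>r\}}|\nabla v|^2$.
\item[(F3)] On a regular rod, solutions of \eqref{eq:neumann} satisfy
\[
 \|v\|_{L^\infty}+\|\nabla v\|_\nu\le C\big(\sup_i\|v\|_{H^1(U_i)}+\|P\|_\nu+\|f\|_{L^\infty}\big).
\]
This combines the interior estimate of Li \& Nirenberg \cite[Theorem~1.1]{LN} with the classical boundary Schauder estimate for the traction problem, cf.~\cite{ADN}. Both are applied on balls of a fixed radius.
\item[(F4)] \cite{SV}. Let $\kappa_i$ be bounded, centred, i.i.d.\ vectors with covariance $\Sigma$. Set $Y_0=\Id$ and $Y_{i+1}=Y_i\exp[\sqrt h\,\kappa_i+hk_*]$. Then $s\mapsto Y_{\lfloor s/h\rfloor}$ converges in law to the solution of \eqref{eq:sde}.
\end{itemize}

\subsection{Intrinsic coordinates and convexity}
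Let $\bV$ be the linear space of pairs $w=(\sigma,v)$. Here $\sigma=(k_i,a_i)_i$ is any sequence indexed by the blocks, and $v:\Omega_N\to\R^3$ is $H^1$ on each block, with
\[
 \langle v\rangle_i=0,\qquad\skw\langle\nabla v\rangle_i=0\qquad\text{at every node}.
\]
We write $\sigma(w)$ for the first component, set $\bV_0:=\{\sigma(w)=0\}$, and define
\[
 |w|_i^2:=|\sigma_i|^2+\|v\|_{H^1(U_i)}^2,\qquad\|w\|^2:=\sum_i|w|_i^2,\qquad M_i(w):=\Id+\langle\nabla v\rangle_i.
\]
Further put
\[
 \xi_i(x):=a_i+k_i\times(x-ie_1),\qquad\zeta_i(s):=\zeta(s-i-\tfrac12),\qquad\vartheta_i(s):=\int_{-\infty}^s\zeta_i.
\]

Let $(y_i,R_i)$ satisfy \eqref{eq:frames}, and set $g_i(x):=y_i+R_i(x-ie_1)$. Then \eqref{eq:frames} says that $g_{i+1}=g_i\circ\exp\xi_i$, where $\exp$ denotes the time-one flow. For $s\in[i,i+1]$ let $g(s):=g_i\circ\exp(\vartheta_i(s)\xi_i)$. Extend $g$ by constants beyond the ends, and let $R(s)$ be its rotational part. The formula
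\begin{equation}\label{eq:chart}
 u(x)=g(x_1)\big(x+v(x)\big)
\end{equation}
assigns to each $w\in\bV$ a deformation $u_w$, which is determined up to a rigid motion. Since $g(s)=g_i$ for $|s-i|\le\frac14$, we have $\langle u_w\rangle_i=y_i$ and $\langle\nabla u_w\rangle_i=R_iM_i(w)$.

Conversely, given $u$ and its frames, solve \eqref{eq:chart} for $v$. Since $R_i$ is a closest rotation, $R_i^t\langle\nabla u\rangle_i$ is symmetric. So we obtain $w\in\bV$ with
\begin{equation}\label{eq:coord}
 |k_i|\le\pi,\qquad|M_i(w)-\Id|=\dist(M_i(w),\SO).
\end{equation}
We call $w$ the \emph{coordinates} of $u$. If $\sup_i|w|_i$ is small, then $w$ is the only choice of coordinates for $u_w$.

Differentiating \eqref{eq:chart} gives the exact identity
\[
 \nabla u_w=R(x_1)F(w),\qquad F(w):=\Id+\sG w+\sq(w,w),
\]
where
\[
 \sG w:=\nabla v+\sum_i\zeta_i(x_1)\,\xi_i\otimes e_1,\qquad\sq(w,w'):=\frac12\sum_i\zeta_i(x_1)(k_i\times v'+k_i'\times v)\otimes e_1.
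\]
On $U_i$ only the $i$-th terms of the sums are present. Write $W_B(x,F):=W(x,F(\Id+B))$. By (W1),
\[
 \E(u_w)=\F(w):=\int_{\Omega_N}W_B(x,F(w))\,dx.
\]
The linearization of \eqref{eq:chart} is
\begin{equation}\label{eq:linchart}
 \phi=v+\sum_i\big(\vartheta_i(x_1)-\mathbf 1_{i<0}\big)\xi_i,\qquad\sym\nabla\phi=\sym\sG w.
\end{equation}
It identifies $\bV$ with the space of displacements modulo infinitesimal rigid motions.

\begin{lemma}[Rigidity in coordinates]\label{L:rig}
Let $w\in\bV$ satisfy $|k_i|\le4$ and $|M_j(w)-\Id|\le2\dist(M_j(w),\SO)$ for $j=i,i+1$. Then
\[
 |w|_i\le C\|\dist(F(w),\SO)\|_{L^2(U_i)}.
\]
Moreover, $|w|_i\le C\|\sym\sG w\|_{L^2(U_i)}$ for every $w\in\bV$.
\end{lemma}
\begin{proof}
Let $e$ be the norm on the right-hand side of the first estimate, and normalize $u=u_w$ by $g_i=\mathrm{id}$. By (F1) there is a rotation $Q$ with $\|\nabla u-Q\|_{L^2(U_i)}\le Ce$. Averaging gives $|R_jM_j-Q|\le Ce$ for $j=i,i+1$. The hypothesis yields $|M_j-\Id|\le Ce$, and hence $|R_j-Q|\le Ce$. As $R_i=\Id$ and $R_{i+1}=e^{[k_i]}$, we get $|k_i|+|Q-\Id|\le Ce$.

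Poincar\'e's inequality now gives $\|u-x\|_{H^1(U_i)}\le Ce$. Thus $|y_{i+1}-y_i-e_1|\le Ce$, and $|a_i|\le Ce$ by \eqref{eq:frames}. Finally,
\[
 v=R(x_1)^t(u-x)+\big(g(x_1)^{-1}x-x\big).
\]
Here $R'$ is bounded, and the last term is bounded by $C|\sigma_i|$ in $C^1(U_i)$. This proves the first estimate. For the second, apply the first to $rw$, divide by $r$, and let $r\downarrow0$ using dominated convergence.
\end{proof}

The next proposition is the key step. It requires no regularity of the data and no smallness of $w$.

\begin{proposition}[Convexity]\label{P:convex}
There are $\delta_*,c>0$ with the following property. Let $N<\infty$, and let $w^*=(\sigma^*,v^*)\in\bV$ satisfy
\[
 \delta:=|\sigma^*|_\infty+\|v^*\|_{W^{1,\infty}}+\|B\|_{L^\infty}\le\delta_*.
\]
Then the coordinates $w$ of every $u\in H^1(\Omega_N;\R^3)$ satisfy
\[
 \F(w)\ge\F(w^*)+D\F(w^*)(w-w^*)+c\|w-w^*\|^2,
\]
where $D\F(w^*)z:=\int DW_B(x,F(w^*)):(\sG z+2\sq(w^*,z))$. Moreover,
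\begin{equation}\label{eq:Fdiff}
 \|F(w)-F(w^*)\|_{L^2(U_i)}\le C|w-w^*|_i.
\end{equation}
\end{proposition}
\begin{proof}
\step1 A pointwise estimate. Put $F^*:=F(w^*)=\Id+O(\delta)$. We claim that for all $G\in\R^{3\times3}$,
\begin{equation}\label{eq:point}
 W_B(F^*+G)-W_B(F^*)-DW_B(F^*):G\ge\alpha\dist^2(\Id+G,\SO)-C\delta|G|^2.
\end{equation}
If $|G|\le\rho/2$, then $D^2W_B(F^*+rG)=D^2W(\Id+rG)+O(\delta)$ for $r\in[0,1]$. By Taylor's formula the left-hand side is at least $W(\Id+G)-C\delta|G|^2$, and (W2) applies. If $|G|>\rho/2$, then $(F^*+G)(\Id+B)=\Id+G+O(\delta|G|)$, and the two subtracted terms are $O(\delta|G|^2)$. Again (W2) gives the claim.

\step2 Lemma~\ref{L:rig} applies to $z:=w-w^*$. The rotation vectors of $z$ have length at most $\pi+\delta\le4$. The matrix $M:=M_j(z)$ is symmetric. If $|M-\Id|\le1$, it is positive semidefinite, so $\dist(M,\SO)=|M-\Id|$. Otherwise \eqref{eq:coord} gives
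\[
 \dist(M,\SO)\ge|M_j(w)-\Id|-\delta\ge|M-\Id|-2\delta\ge\tfrac12|M-\Id|.
\]
Since each point lies in at most two blocks, we obtain $\int\dist^2(F(z),\SO)\ge c\|z\|^2$.

\step3 Conclusion. We have
\[
 G:=F(w)-F^*=\sG z+2\sq(w^*,z)+\sq(z,z).
\]
The rotation vectors of $z$ are bounded, so \eqref{eq:Fdiff} follows. Also $\Id+G=F(z)+2\sq(w^*,z)$, and the last term is $O(\delta\|z\|)$ in $L^2$. Integrating \eqref{eq:point} we get
\[
 \F(w)-\F(w^*)-D\F(w^*)z\ge\frac\alpha2\int\dist^2(F(z),\SO)-C\delta\|z\|^2+\int DW_B(F^*):\sq(z,z).
\]
The last integral is $O(\delta\|z\|^2)$. Step~2 finishes the proof if $\delta_*$ is small.
\end{proof}

\subsection{The linear problem}
Now $N\le\infty$. Let $\fa(w,z):=\int\LL\sG w:\sG z$. A \emph{test element} is an element of $\bV$ with bounded support. A \emph{multiplier} is a continuous function $\theta$ on $\R$ that is constant on $[j-\frac14,j+\frac14]$ for each node $j$, affine in between, and constant beyond the ends. It acts on $\bV$ and on $\bV_0$ by $\theta w:=((\theta(j)\sigma_j)_j,\theta(x_1)v)$, and
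\begin{equation}\label{eq:comm}
 \|\sG(\theta w)-\theta\,\sG w\|_{L^2(U_j)}\le C|\theta(j+1)-\theta(j)|\,|w|_j.
\end{equation}

\begin{lemma}[Decay]\label{L:decay}
There are $\epsilon_0,\mu>0$ with the following property. Let $z\in\bV$ with $\sup_j|z|_j<\infty$, and let $(f_j)$ be bounded and nonnegative. If
\[
 |\fa(z,z')|\le\sum_j(\epsilon_0|z|_j+f_j)|z'|_j\qquad\text{for all test elements }z',
\]
then $|z|_i\le C\sup_je^{-\mu|i-j|}f_j$. The same holds with $\bV_0$ in place of $\bV$.
\end{lemma}
\begin{proof}
Take the multiplier with $\theta(j)=e^{-3\mu|i-j|}$, where $\mu\le1$. We may use $z'=\theta z$; for $N=\infty$ this follows by cutting off. By \eqref{eq:comm} and the second part of Lemma~\ref{L:rig},
\[
 (c-C\mu)\sum_j\theta(j)|z|_j^2\le\fa(z,\theta z)\le C\sum_j\theta(j)(\epsilon_0|z|_j+f_j)|z|_j.
\]
For small $\mu$ and $\epsilon_0$ this yields $|z|_i^2\le C\sum_je^{-3\mu|i-j|}f_j^2$, which implies the claim.
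\end{proof}

Let $\bX\subset\bV$, and the space $\bY$ of triples $\ell=(\lambda,P,f)$, be the Banach spaces with norms
\[
 \|w\|_\bX:=|\sigma|_\infty+\|v\|_{L^\infty}+\|\nabla v\|_\nu,\qquad\|\ell\|_\bY:=|\lambda|_\infty+\|P\|_\nu+\|f\|_{L^\infty}.
\]
A triple acts on test elements by $\ell(\sigma,v):=\lambda\cdot\sigma+\int P:\nabla v+f\cdot v$. We identify $\lambda$ with $(\lambda,0,0)$. The spaces $\bX_p$ and $\bY_p$ are defined in the same way, with $\sup_i\|\cdot\|_{L^p(U_i)}$ as the norm of every function.

\begin{lemma}[Solution operators]\label{L:lin}
On a regular rod, for each $\ell\in\bY$ there is exactly one $w=\sS\ell\in\bV$ such that $\sup_j|w|_j<\infty$ and $\fa(w,\cdot)=\ell$ on test elements. It satisfies $\|\sS\ell\|_\bX\le C\|\ell\|_\bY$. The same holds in $\bV_0$, with an operator $\sS_0$. On a general rod these statements hold for $\bX_p$ and $\bY_p$ if $p$ is admissible.
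\end{lemma}
\begin{proof}
For data with bounded support, Lemma~\ref{L:rig} and the Lax--Milgram lemma give a solution with $\|w\|<\infty$. Lemma~\ref{L:decay} shows that $\sup_j|w|_j\le C\|\ell\|_\bY$. General data are handled by cutting off and passing to a weak limit. Uniqueness follows from Lemma~\ref{L:decay}.

For the regularity, choose $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to one near the support of $\zeta$, and set
\begin{equation}\label{eq:Pi}
 \Pi\varphi:=\varphi-\sum_j\chi(x_1-j)\big(\langle\varphi\rangle_j+\skw\langle\nabla\varphi\rangle_j\,(x-je_1)\big).
\end{equation}
Then $(0,\Pi\varphi)\in\bV_0$ for every $\varphi\in H^1$ with bounded support. Testing with it gives
\[
 \int(\LL\sG w-P):\nabla\varphi-f\cdot\varphi=\sum_jc_j\cdot\langle\varphi\rangle_j+A_j:\langle\nabla\varphi\rangle_j,
\]
with $|c_j|+|A_j|\le C\|\ell\|_\bY$. The averages have smooth densities. Hence $v$ solves \eqref{eq:neumann} with data bounded by $C\|\ell\|_\bY$, and (F3) applies. On a general rod use \eqref{eq:meyers} instead.
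\end{proof}

\subsection{Exact reduction -- Proof of Theorem~\ref{T:exact}}\label{S:pexact}
\begin{proof}
\step1 Construction of equilibria for $N\le\infty$. Put $T:=DW_B(x,F(w))$. Then $D\F(w)=\fa(w,\cdot)+\NN(w,B)$ on test elements, where
\[
 \NN(w,B)z:=\int(T-\LL\sG w):\sG z+2\,T:\sq(w,z).
\]
Collecting the coefficients of the components of $z$, we regard $\NN(w,B)$ as an element of $\bY$. The norm $\|\cdot\|_\nu$ is submultiplicative. By Taylor's formula, $\NN$ is therefore a smooth map of $(w,B)$ near the origin, with derivatives bounded independently of $N$. Moreover $\NN(0,0)=0$ and $D_w\NN(0,0)=0$. If $w,w'$ and $B,B'$ have norms at most $\delta$, the mean value theorem gives
\begin{equation}\label{eq:lip}
\begin{split}
 \Big|\big(\NN(w,B)-\NN(w',B')\big)z&-\int\LL(B-B'):\sG z\Big|\\
 &\le C\delta\sum_j\big(|w-w'|_j+\|B-B'\|_{L^2(U_j)}\big)|z|_j.
\end{split}
\end{equation}

Consider the two problems
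\begin{align}
 &D\F(w)z=\lambda\cdot\sigma(z)&&\text{for all test elements }z,\label{eq:tilt}\\
 &\sigma(w)=\sigma,\quad D\F(w)z=0&&\text{for all test elements }z\in\bV_0.\label{eq:constr}
\end{align}
For $w$ in a small ball of $\bX$ they are equivalent, by Lemma~\ref{L:lin}, to
\[
 w=\sS\big(\lambda-\NN(w,B)\big)\qquad\text{and}\qquad w=(\sigma,0)-\sS_0\big(\fa((\sigma,0),\cdot)+\NN(w,B)\big),
\]
respectively. If $\|B\|_\nu,|\lambda|_\infty,|\sigma|_\infty\le\delta_1$ with $\delta_1$ small, the right-hand sides are contractions of a fixed small ball. We denote their fixed points by $w^\lambda$ and $w_\sigma$. These depend smoothly on the parameters, with bounds independent of $N$, and vanish when the parameters vanish. For $N=\infty$ they commute with integer shifts, by uniqueness.

Set $\sigma^\lambda:=\sigma(w^\lambda)$, $\bar w:=w^0$, $\bar\sigma:=\sigma^0$, $\bar u:=u_{\bar w}$ and $\sH:=D_\lambda\sigma^\lambda|_{\lambda=0}$. We decrease $\delta_1$ so that Proposition~\ref{P:convex} applies at all these fixed points, and so that the factor $C\delta$ in \eqref{eq:lip} is much smaller than $\epsilon_0$. Then we choose $\delta_0\le\delta_1$ so that $|\bar\sigma|_\infty\le C\|B\|_\nu\le\delta_1/2$.

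\step2 Proof of (a) and (b). Let $N<\infty$, and apply Proposition~\ref{P:convex} with $w^*=w_\sigma$. If $\sigma(u)=\sigma$, the linear term vanishes by \eqref{eq:constr}. Hence $u_\sigma:=u_{w_\sigma}$ is the unique minimizer, and $\Phi(\sigma)=\F(w_\sigma)$ is smooth. The strain bound follows from the bound on $\|w_\sigma\|_\bX$. By the chain rule and \eqref{eq:constr},
\begin{equation}\label{eq:DPhi}
 D\Phi(\sigma)\cdot\sigma(z)=D\F(w_\sigma)z\qquad\text{for all }z\in\bV.
\end{equation}
Since $\dist(\nabla u,\SO\nabla u_\sigma)\le|F(w)-F(w_\sigma)|$, the proposition now gives \eqref{eq:global}. Taking $u=u_{\sigma'}$ shows that $D^2\Phi\ge c$.

Let $z_\eta$ be the derivative of $w_\sigma$ in direction $\eta$. Differentiate \eqref{eq:constr} and use \eqref{eq:lip}. This shows that $z_\eta-(\eta,0)$ satisfies the hypothesis of Lemma~\ref{L:decay} in $\bV_0$, with $f_j=C|\eta_j|$. So $|z_\eta|_i\le C\sup_je^{-\mu|i-j|}|\eta_j|$. Differentiating \eqref{eq:DPhi} with $z=(\eta',0)$ gives $|D^2\Phi\,\eta\cdot\eta'|\le C\sum_i|z_\eta|_i|\eta'_i|$. This proves the decay of the Hessian, and with it the upper bound.

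\step3 Proof of (c). For small $\lambda$, $w^\lambda$ solves \eqref{eq:constr} with $\sigma=\sigma^\lambda$. Thus $w^\lambda=w_{\sigma^\lambda}$ and $D\Phi(\sigma^\lambda)=\lambda$. In particular $D\Phi(\bar\sigma)=0$, so by (b) $\bar u$ is the unique minimizer. It also follows that $\sH=(D^2\Phi(\bar\sigma))^{-1}$. The derivative of $w^\lambda$ in direction $\lambda'$ satisfies the hypothesis of Lemma~\ref{L:decay} with $f_j=|\lambda'_j|$. This gives the decay of $\sH$, also for $N=\infty$.

\step4 Proof of (d), for $N\le\infty$. Let $w,w'$ solve \eqref{eq:tilt} on the two rods, with parameters that agree for $|j-i|<n$. We may assume $n>6$. Let $\theta_m$ be the multiplier that equals one at the nodes with $|j-i|\le m$ and zero at all others, and put $z:=\theta_{n-2}(w-w')$.

Split a test element as $z'=\theta_{n-5}z'+(1-\theta_{n-5})z'$. The first part can be used in both equations, and $z=w-w'$ on the blocks that meet its support. The second part vanishes on $U_j$ for $|j-i|\le n-6$. By \eqref{eq:lip}, Lemma~\ref{L:decay} applies with $f_j=C\mathbf 1_{|j-i|>n-6}$. Hence
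\begin{equation}\label{eq:local}
 |w-w'|_i\le Ce^{-\mu n}.
\end{equation}
The same argument in $\bV_0$ proves \eqref{eq:local} for solutions of \eqref{eq:constr}.

For $\lambda=0$ we obtain the estimates for $\bar u$ and $\bar\sigma$. Finally, let $\lambda$ be supported at $j$. As a function of $\lambda_j$, the difference of the $i$-th strains is $O(e^{-\mu n})$ and has bounded second derivatives. Its derivative at zero, $\sH_{ij}-\sH'_{ij}$, is therefore $O(e^{-\mu n/2})$.
\end{proof}

\subsection{$\Gamma$-convergence -- Proofs of Theorems~\ref{T:gamma} and~\ref{T:rough}}\label{S:pgamma}
We derive both theorems from \eqref{eq:H} and the following property.
\begin{itemize}
\item[(P)] For every sequence $\lambda=\lambda^N$ with $|\lambda|_\infty=O(h)$ and all large $N$, there are deformations $u^\lambda$ whose coordinates $w^\lambda$ are small as in Proposition~\ref{P:convex}. For $\lambda=0$ they equal $\bar u^N$. Their rod strains satisfy $|\sigma^\lambda-\bar\sigma-\sH\lambda|_\infty=o(h)$. Uniformly over all $u$ with coordinates $w$,
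\[
 \E(u)-\lambda\cdot\sigma(u)\ge\E(u^\lambda)-\lambda\cdot\sigma^\lambda+c\|w-w^\lambda\|^2-o(h).
\]
\end{itemize}
For regular rods, (P) follows from Proposition~\ref{P:convex}, \eqref{eq:tilt} and the smooth dependence on $\lambda$.

\begin{proof}[Proof of Theorem~\ref{T:gamma}]
\step1 The compliance. For $m\in C^1([0,1];\R^3)$ put $\lambda[m]_i:=h\sP_i^tm(ih)$. By the decay in \eqref{eq:H}, replacing $m(jh)$ by $m(ih)$ in the double sum causes an error $O(h)$, so that
\begin{equation}\label{eq:Clim}
 N\lambda[m]\cdot\sH\lambda[m]=h\sum_i\sC_im(ih)\cdot m(ih)+O(h)\to\int_0^1\sC m\cdot m.
\end{equation}
By \eqref{eq:H} the left-hand side is comparable to $h\sum_i|m(ih)|^2$. Hence $\frac1C\le\sC\le C$.

\step2 Compactness. Let $\I^N(u^N)\le C$ and $\eta:=\sigma(u^N)-\bar\sigma$. By (P) with $\lambda=0$,
\[
 |\eta|^2\le\|w-\bar w\|^2\le Ch.
\]
Set $Z_i:=R_i\bar R_i^t$. Since $e^{[k+l]}e^{-[k]}=\Id+[J(k)l]+O(|l|^2)$, we obtain from \eqref{eq:frames}
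\begin{equation}\label{eq:Z}
 Z_i^tZ_{i+1}=\Id+[\sP_i\eta_i]+O(|\eta_i|^2),\qquad y_{i+1}-y_i=Z_i(\bar y_{i+1}-\bar y_i)+O(|\eta_i|).
\end{equation}
Translate $u^N$ so that $y_0=0$. Let $Z^N$ and $y^N$ be the piecewise affine interpolants of $Z_i$ and $hy_i$ at the points $ih$, and let $\omega^N:=N\sP_i\eta_i$ on $(ih,(i+1)h)$. Then $\omega^N$ is bounded in $L^2$, $Z^N$ in $H^1$, and $y^N$ in $W^{1,\infty}$. Along a subsequence $(y^N,Z^N)\to(y,Z)$ uniformly. By \eqref{eq:Z}, $(y,Z)\in\mathcal A$ and $\omega^N\rightharpoonup\omega$ with $[\omega]=Z^tZ'$.

On $U_i$ we have $|R(x_1)-Z_i\bar R(x_1)|\le C|\eta_i|$. With \eqref{eq:Fdiff} this gives $\|\nabla u^N-Z_i\nabla\bar u^N\|_{L^2(U_i)}\le C|w-\bar w|_i$. Poincar\'e's inequality then gives $\|u^N-y_i\|_{L^2(U_i)}\le C$. Hence $u^N\to(y,Z)$. Such limits are unique, since $\nabla\bar u^N$ has a bounded inverse.

\step3 The dual energy. Let $\Theta(\lambda):=\inf_u(\E(u)-\lambda\cdot\sigma(u))$ and $\lambda=\lambda[m]$. For fixed $0\le r<r'\le1$, use $u^{r\lambda}$ as a competitor for $\Theta(r'\lambda)$ and vice versa. By (P),
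\[
 -(r'-r)\lambda\cdot\sigma^{r'\lambda}-o(h)\le\Theta(r'\lambda)-\Theta(r\lambda)\le-(r'-r)\lambda\cdot\sigma^{r\lambda}+o(h).
\]
Here $\lambda\cdot\sigma^{r\lambda}=\lambda\cdot\bar\sigma+r\lambda\cdot\sH\lambda+o(h)$ and $\lambda\cdot\sH\lambda=O(h)$. Sum over a partition of $[0,1]$, let $N\to\infty$, and then refine the partition. This gives
\[
 \Theta(\lambda)-\Theta(0)=-\lambda\cdot\bar\sigma-\tfrac12\lambda\cdot\sH\lambda+o(h).
\]
Since $\Theta(0)=\inf\E$, it follows that for all $u$,
\begin{equation}\label{eq:dual}
 \I^N(u)\ge N\lambda\cdot(\sigma(u)-\bar\sigma)-\tfrac N2\lambda\cdot\sH\lambda-o(1),
\end{equation}
with equality up to $o(1)$ for $u=u^\lambda$.

\step4 Lower bound. We may assume that the energies are bounded. By Step~2, \eqref{eq:Clim} and \eqref{eq:dual},
\[
 \liminf\I^N(u^N)\ge\int_0^1m\cdot\omega-\tfrac12\sC m\cdot m.
\]
Now let $m\to\sC^{-1}\omega$ in $L^2$.

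\step5 Recovery sequence. Suppose first that $\omega=\sC m$ with $m\in C^1$. Take $u^N:=u^{\lambda[m]}$, moved rigidly so that $hy_0=y(0)$ and $Z_0=Z(0)$. Then $\eta=\sH\lambda[m]+o(h)$ in $\ell^\infty$. The equality case of \eqref{eq:dual} gives
\[
 \I^N(u^N)\to\tfrac12\int_0^1\sC m\cdot m=\I(y,Z).
\]
Polarizing \eqref{eq:Clim} shows that $\omega^N\rightharpoonup\sC m$. By Step~2 and uniqueness for the equation $Z'=Z[\om ega]$, we get $u^N\to(y,Z)$. In general, approximate $\sC^{-1}\omega$ in $L^2$ by $C^1$-functions. The corresponding pairs $(y,Z)$ converge uniformly and their energies converge, so a diagonal sequence works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rough}]
It suffices to verify \eqref{eq:H} and (P). By \eqref{eq:linchart}, $\sH^{-1}\eta\cdot\eta$ is the minimum of $\fa(z,z)$ subject to $\sigma(z)=\eta$. Therefore $\sH\lambda=\sigma(\sS\lambda)$. Lemma~\ref{L:rig}, the competitor $(\eta,0)$ and Lemma~\ref{L:decay} give \eqref{eq:H}.

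\step1 A modified energy. Put $\delta:=\|B^N\|_{L^\infty}+h=o(h^{2/p})$. Choose $r=r_N\to0$ so slowly that $\delta/r\to0$ and $\epsilon:=\delta^{p/2}r^{1-p/2}=o(h)$. Take a smooth cut-off $\chi$ that equals one on the unit ball of $\R^{3\times3}$ and has compact support, and set
\[
 W^\sharp(x,\Id+G):=\tfrac12\LL G:G+\chi(G/\sqrt r)\big(W(x,\Id+G)-\tfrac12\LL G:G\big).
\]
Then $W^\sharp=W$ for $|G|\le\sqrt r$, and $|D^2W^\sharp-\LL|\le C\sqrt r$ everywhere.

Define $\F^\sharp$, $T^\sharp$ and $\NN^\sharp$ as before, with $W^\sharp$ in place of $W$. Pointwise we have
\[
 T^\sharp(w)-T^\sharp(w')=\big(\LL+O(\sqrt r)\big)\big(F(w)-F(w')\big),\qquad|T^\sharp(0)|\le C\delta.
\]
In each term of $\sq$ one factor is a vector $k_i$, so $\sq$ causes no loss of integrability. It follows that $\NN^\sharp(\cdot,B):\bX_p\to\bY_p$ has Lipschitz constant $C\sqrt r$ on the ball of radius $\sqrt r$, and that $\|\NN^\sharp(0,B)\|_{\bY_p}\le C\delta$. For the same reason,
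\begin{equation}\label{eq:sharp}
 |(D\F^\sharp(w)-D\F^\sharp(w'))z|\le C\|w-w'\|\|z\|\qquad\text{if }\sup_j(|w|_j+|w'|_j)\le1.
\end{equation}
By Lemma~\ref{L:lin} and the contraction principle, $D\F^\sharp(w)=\lambda$ has a solution $\hat w^\lambda=(\sigma^\lambda,v)$ with
\[
 \|\hat w^\lambda\|_{\bX_p}=O(\delta),\qquad\|\hat w^\lambda-\hat w^0-\sS\lambda\|_{\bX_p}=O(\sqrt r\,h).
\]
This gives the expansion of $\sigma^\lambda$ required in (P).

\step2 Truncation. Apply (F2) to $v$ on each block, and add a constant to restore the mean value. We have $\int_{U_i\cap\{|\nabla v|>r\}}|\nabla v|^2=O(\epsilon^2)$. So the truncations are bounded by $Cr$ in $W^{1,\infty}(U_i)$, and are $O(\epsilon)$-close to $v$ in $H^1(U_i)$. Glue them with a partition of unity and apply the map $\Pi$ from \eqref{eq:Pi}. Since $\Pi v=v$, the result $\tilde v$ has the same two properties.

Put $w^\lambda:=(\sigma^\lambda,\tilde v)$, $u^\lambda:=u_{w^\lambda}$ and $\bar u^N:=u^0$. Then $\|w^\lambda-\hat w^\lambda\|^2=O(N\epsilon^2)=o(h)$. As $Cr\le\sqrt r$ for large $N$, we have $D\F(w^\lambda)=D\F^\sharp(w^\lambda)$. So \eqref{eq:sharp} yields
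\[
 |D\F(w^\lambda)z-\lambda\cdot\sigma(z)|\le o(\sqrt h)\|z\|.
\]
Proposition~\ref{P:convex} and Young's inequality give the inequality in (P). For $\lambda=0$ it shows that $\I^N(\bar u^N)\to0$.
\end{proof}

\subsection{Homogenization -- Proofs of Theorems~\ref{T:stat}, \ref{T:per} and~\ref{T:cb}}\label{S:phom}
We begin with two observations. First, by Theorem~\ref{T:exact}(d) and our normalization, the strains $\bar\sigma_i$ and the rotations $\bar R_i$ of the finite and the infinite rod differ by $O(e^{-\min(i,N-i)/C})$. The sum in \eqref{eq:C} has uniformly small tails. So the two versions of $\sC_i$ also differ by $o(1)$ as $\min(i,N-i)\to\infty$. We may therefore compute the limits \eqref{eq:data} on the infinite rod.

Second, on the infinite rod $\bar\sigma_j$ and $\sH_{ij}$ are uniformly Lipschitz functions of $B$. Hence $\bar R_i^t(\bar y_{i+1}-\bar y_i)$ and $\bar R_i^t\sC_i\bar R_i$ are continuous in $B$, uniformly in $i$.

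\begin{proof}[Proof of Theorem~\ref{T:stat}]
The fixed points are limits of Picard iterates and thus depend measurably on $\varpi$. Set $Q:=\bar R_1$ and $d:=\bar y_1$. By shift covariance,
\[
 \bar R_{i+1}=\bar R_iQ(\tau^i\varpi),\qquad\bar y_{i+1}-\bar y_i=\bar R_id(\tau^i\varpi),\qquad\sC_i=\bar R_i\sC_0(\tau^i\varpi)\bar R_i^t.
\]
The invertible map $(\varpi,R)\mapsto(\tau\varpi,RQ(\varpi))$ preserves the product of the probability measure and the Haar measure on $\SO$. Apply Birkhoff's theorem to the functions $Rd(\varpi)$ and $R\sC_0(\varpi)R^t$. Their forward and backward averages converge to the same limit for a.e.~$(\varpi,R)$. This property does not depend on $R$, so almost surely it holds for $R=\Id$:
\begin{equation}\label{eq:birk}
 (t,\sC):=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}(\bar y_{i+1}-\bar y_i,\sC_i)=\lim_{n\to\infty}\frac1n\sum_{i=-n}^{-1}(\bar y_{i+1}-\bar y_i,\sC_i).
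\end{equation}
This gives \eqref{eq:data}. Replacing $\varpi$ by $\tau\varpi$ rotates $(t,\sC)$ by $Q^t$. By ergodicity, its orbit under $\SO$ is deterministic.
\end{proof}

For periodic data and constant $\sigma$, the elements $\bar w$ and $w_\sigma$ are periodic, by uniqueness. Periodic coordinates correspond exactly to helical deformations. For a periodic solution, the weak equation also holds on the cell $(0,1)\times S$ with periodic $z$. To see this, test with $\theta z$, where the multiplier $\theta$ equals one at node $0$ and zero at the other nodes. The integer translates of $\theta$ sum to one.

\begin{proof}[Proof of Theorem~\ref{T:per}]
We have just seen that $\bar u$ is helical. The derivative of $\bar w$ at zero prestrain in direction $B$ is the periodic solution of $\int\LL(\sG w+B):\sG z=0$. Under \eqref{eq:linchart}, periodic elements correspond to the displacements admitted in \eqref{eq:klin}, with $k=k_0$. So this is the Euler--Lagrange equation of \eqref{eq:klin}, and \eqref{eq:kexp} follows from Taylor's formula.

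For the prestrain $B^N$ we have, uniformly in $i$,
\[
 \bar R_i=\big(e^{[\bar k(B^N)]}\big)^i,\qquad\bar y_{i+1}-\bar y_i=\bar R_id+o(1),\qquad\sC_i=\bar R_i\sC_0\bar R_i^t+o(1).
\]
In case (a), $\bar R_{\lfloor Ns\rfloor}\to\bar R(s):=e^{s[k_*]}$ uniformly. Thus $\bar y'=\bar Rd$ and $\sC=\bar R\sC_0\bar R^t$. The claim follows since $k-k_*=\bar R^t\omega$.

In case (b), let $\gamma:=|\bar k(B^N)|\le1$. The expressions $\bar R_id$ and $\bar R_i\sC_0\bar R_i^t$ are trigonometric polynomials of degree at most two in $i\gamma$. The partial sums of their nonconstant terms are $O(1/\gamma)=o(N)$. Their constant terms are the averages over all rotations about $\bar k(B^N)$, and these converge to the stated expressions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cb}]
Define $\Lambda_i(w)\in\R^6$ by $D\F(w)(\eta,0)=\sum_i\Lambda_i(w)\cdot\eta_i$. For periodic $w$ and $w^*$, the proof of Proposition~\ref{P:convex} applies with integrals over one cell and with $|\cdot|_0$ in place of $\|\cdot\|$. Hence $\Psi(\sigma)$ is the cell energy of $w_\sigma$, which is smooth in $\sigma$, and
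\[
 \Psi(\sigma')\ge\Psi(\sigma)+\Lambda_0(w_\sigma)\cdot(\sigma'-\sigma)+c|\sigma'-\sigma|^2.
\]
So $\Psi$ is uniformly convex, and $D\Psi(\sigma)=\Lambda_0(w_\sigma)$.

Let $\tilde\sigma$ be continuous on $[0,1]$ with $|\tilde\sigma|\le\delta_1$, and put $\sigma^N_i:=\tilde\sigma(ih)$. Compare $w_{\sigma^N}$ with the solution on the infinite rod whose strains are $\sigma_j^N$ for $|j-i|<n$ and $\sigma_i^N$ otherwise. Use \eqref{eq:local} and the Lipschitz dependence on $\sigma$, and let $n\to\infty$ slowly. We find that in $|\cdot|_i$, $w_{\sigma^N}$ is $o(1)$-close to the periodic solution with strain $\sigma_i^N$, as $\min(i,N-i)\to\infty$. The energy of the $i$-th cell and $\Lambda_i$ are bounded, and are Lipschitz for $|\cdot|_i$ on the small ball of $\bX$. With \eqref{eq:DPhi} we get
\[
 h\Phi(\sigma^N)\to\int_0^1\Psi(\tilde\sigma),\qquad\big(D\Phi(\sigma^N)\big)_{\lfloor Ns\rfloor}\to D\Psi(\tilde\sigma(s))\quad\text{in }L^2(0,1).
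\]
Then \eqref{eq:global} yields
\[
 \liminf h\,\E(u^N)\ge\int_0^1\Psi(\tilde\sigma)+D\Psi(\tilde\sigma)\cdot(\sigma-\tilde\sigma).
\]
Letting $\tilde\sigma\to\sigma$ in $L^2$ proves the lower bound. A diagonal sequence of the maps $u_{\sigma^N}$ attains it.
\end{proof}

\subsection{Random prestrain -- Proof of Theorem~\ref{T:random}}\label{S:prandom}
\begin{proof}
We work on the infinite rod. Constants may now depend on the building blocks.

\step1 Linear response. For a building block $b$ let $w[b]$ be the bounded solution of $\fa(w,z)=-\int\LL b:\sG z$, and let $\kappa_n(b)$ be its $n$-th rotation vector. Lemma~\ref{L:decay} gives $|w[b]|_n\le Ce^{-\mu|n|}$. Sums of translates therefore converge locally, and by uniqueness they are the solutions for the summed data. In particular $\sum_n\kappa_n(b)=\kappa(b)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
 \bar k_i=\delta k_i^{(1)}+\delta^2k_i^{(2)}+O(\delta^3),\qquad k_i^{(1)}=\sum_j\kappa_{i-j}(b_j),
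\end{equation}
where $k_i^{(2)}=k_0^{(2)}\circ\tau^i$ is bounded and $\tau$ is the shift.

\step2 Changing one building block creates a kink. Replace $b_0$ by another value $b_0'$, and mark the resulting objects by a prime. By \eqref{eq:lip} and Lemma~\ref{L:decay}, $z:=\bar w'-\bar w$ satisfies $|z|_i\le C\delta e^{-\mu|i|}$. Using \eqref{eq:lip} again, the lemma applies to $z-\delta(w[b_0']-w[b_0])$ with $f_j=C\delta^2e^{-\mu|j|}$. Thus
\[
 \bar k_i'-\bar k_i=\delta\big(\kappa_i(b_0')-\kappa_i(b_0)\big)+O(\delta^2e^{-\mu|i|}).
\]
Put $Z_i:=\bar R_i'\bar R_i^t$. Use \eqref{eq:Z} together with $\bar R_iJ(\bar k_i)=\Id+O(\delta(1+|i|))$. We see that $Z_\pm:=\lim_{i\to\pm\infty}Z_i$ exist, and that
\begin{equation}\label{eq:kink}
 \Delta:=Z_-^tZ_+=\Id+\delta\,[\kappa(b_0')-\kappa(b_0)]+O(\delta^2).
\end{equation}

\step3 Proof of (a). Every value of $b_0$ has positive probability. So almost surely \eqref{eq:birk} holds for the given sample and for all its modifications at $j=0$. By Theorem~\ref{T:exact}(d), as $i\to\pm\infty$,
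\[
 (\bar y'_{i+1}-\bar y'_i)-Z_\pm(\bar y_{i+1}-\bar y_i)\to0,\qquad\sC_i'-Z_\pm\sC_iZ_\pm^t\to0.
\]
Hence $t'=Z_+t=Z_-t$ and $\sC'=Z_+\sC Z_+^t=Z_-\sC Z_-^t$. In other words, $\Delta$ fixes $t$ and commutes with $\sC$.

By hypothesis there are two choices of $b_0'$ for which the vectors $\kappa(b_0')-\kappa(b_0)$ are linearly independent. For small $\delta$, \eqref{eq:kink} then provides two rotations, by angles in $(0,\pi)$, about different axes. Only $t=0$ is fixed by both. A symmetric matrix that commutes with such a rotation about $n$ is a combination of $\Id$ and $n\otimes n$. As there are two axes, $\sC$ is a multiple of $\Id$.

\step4 Proof of (b). We remove the correlations by a coboundary, following Gordin \cite{Gor}. The vectors
\[
 \psi_i:=\sum_{j<i\le n}\kappa_{n-j}(b_j)-\sum_{n<i\le j}\kappa_{n-j}(b_j)
\]
are bounded and stationary, and $\psi_{i+1}-\psi_i=\kappa(b_i)-k_i^{(1)}$. Put $\tilde R_i:=\bar R_ie^{\delta[\psi_i]}$. By \eqref{eq:taylor} and the Baker--Campbell--Hausdorff formula,
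\[
 \tilde R_i^t\tilde R_{i+1}=\exp\big[\delta\kappa(b_i)+\delta^2c_i+O(\delta^3)\big],
\]
where $c_i=c_0\circ\tau^i$ is bounded and does not depend on $\delta$. Let $k_*:=\mathbb E\,c_0$, and let $Y_i$ be the random walk of (F4) with increments $\kappa(b_i)$. Then $X_i:=\tilde R_iY_i^t$ satisfies
\[
 X_0=\Id+O(\sqrt h),\qquad X_{i+1}-X_i=hX_i\,[Y_i(c_i-k_*)]+O(h^{3/2}).
\]
Sum this over consecutive groups of $n$ indices. Within a group, $X_i$ and $Y_i$ vary by $O(n\sqrt h)$. By stationarity,
\[
 \mathbb E\max_{0\le i\le N}|X_i-\Id|\le Cn\sqrt h+C\,\mathbb E\Big|\frac1n\sum_{i=0}^{n-1}c_i-k_*\Big|.
\]
Let $h\to0$ and then $n\to\infty$. By the ergodic theorem, $\max_i|\bar R_i-Y_i|\to0$ in probability. So by (F4), $\bar R_{\lfloor Ns\rfloor}$ converges in law to the solution of \eqref{eq:sde}.

Since $\delta\to0$, the second observation of Section~\ref{S:phom} gives $\bar y_{i+1}-\bar y_i=\bar R_ie_1+o(1)$ and $\sC_i=\bar R_i\sC_*\bar R_i^t+o(1)$ uniformly. The continuous mapping theorem completes the proof.
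\end{proof}

\end{document}
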